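\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Cz{C_0(\R^N)}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\HL{\mathcal M}
\newcommand\dss{\frac{ds}{s}}
\DeclareMathOperator{\dv}{div}

\title[A universal bound on the blow-up time]{A universal bound on the blow-up time for a complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the equation $e^{-i\theta}u_t=\Delta u+|u|^\alpha u$ on $\R^N$, with $|\theta|<\pi/2$. For every $N\ge1$ and every $\alpha>4/N$, we show that a nonzero solution of nonpositive energy blows up no later than $C\|u(0)\|_{L^2}^{2/\sigma}$, where $\sigma=N/2-2/\alpha$ and $C$ depends only on $N$ and $\alpha$. For $\alpha=4/N$ and negative energy, we bound the blow-up time in terms of the mass and the energy, again independently of $\theta$. Neither symmetry nor finite variance is assumed, and the energy-critical and energy-supercritical powers are included. Consequently, for any initial value of negative energy, the blow-up time remains bounded in the Schr\"odinger limit $\theta\to\pm\pi/2$ if and only if $\alpha\ge4/N$.
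\end{abstract}

\maketitle

\section{Introduction}

We study the lifespan of the solutions of
\begin{equation}\label{GL}\tag{GL}
\begin{cases}
e^{-i\theta}u_t=\Delta u+|u|^\alpha u,\\
u(0)=u_0,
\end{cases}
\end{equation}
on $\R^N$, where $N\ge1$, $\alpha>0$ and $-\pi/2<\theta<\pi/2$. This family joins the nonlinear heat equation ($\theta=0$) to the focusing nonlinear Schr\"odinger equation ($\theta=\pm\pi/2$). For $u_0\in\Cz\cap H^1(\R^N)$, let $\Tma^\theta$ be the maximal existence time, and let
\[
E(u_0)=\frac12\int_{\R^N}|\nabla u_0|^2-\frac1{\alpha+2}\int_{\R^N}|u_0|^{\alpha+2},
\qquad \sigma=\frac N2-\frac2\alpha
\]
be the energy and the critical Sobolev index.

Refining the method of Levine~\cite{Le}, Cazenave, Dickstein and Weissler proved in~\cite[Theorem~1.1]{CDW} that if $E(u_0)<0$, then
\begin{equation}\label{CDW}
\Tma^\theta\le\frac{\|u_0\|_{L^2}^2}{\alpha(\alpha+2)(-E(u_0))\cos\theta}.
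\end{equation}
This bound degenerates in the Schr\"odinger limit. For $\alpha<4/N$ it must do so, since then $\Tma^\theta\ge c/\cos\theta$ by~\cite[Theorem~1.2]{CDW}. In the other direction, \cite[Theorem~1.5]{CDW} shows that $\sup_\theta\Tma^\theta<\infty$ if $E(u_0)<0$, $N\ge2$, $4/N\le\alpha\le4$ and $u_0$ is radial. Whether the symmetry and the restriction $\alpha\le4$ can be removed is left open there. Both are shown to be necessary for the variance argument of that paper, even when $u_0$ has compact support. See~\cite{CDF} for the equation with a linear driving term, and~\cite{CS} for a survey.

The same obstacles are familiar for the Schr\"odinger equation, where the classical blowup theorems assume finite variance~\cite{Gl}, radial symmetry~\cite{OT1}, or $N=1$ and $\alpha=4$~\cite{OT2}. They have recently been overcome in part of the range. Yang~\cite{Ya} treated the cubic equation on $\R^3$, B.~Liu and Yang~\cite{LY} obtained a lifespan bound $C\|u_0\|_{L^2}^{2/\sigma}$ for $N\ge2$ and $0<\sigma\le1/2$, and X.~Liu~\cite{Li} proved blowup of negative energy solutions for $\sigma=0$. These papers consider neither~\eqref{GL} with $|\theta|<\pi/2$ nor the range $\sigma>1/2$, in which the key estimate of~\cite{LY} is false (see~\cite[Remark~3.3]{LY}).

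Our main result removes the dependence on $\theta$ from~\eqref{CDW}, for all supercritical powers and all initial values. It removes the dependence on the energy as well.

\begin{thm}\label{T1}
Suppose $N\ge1$ and $\alpha>4/N$. There is a constant $C=C(N,\alpha)$ such that, if $u_0\in\Cz\cap H^1(\R^N)$, $u_0\ne0$ and $E(u_0)\le0$, then
\begin{equation}\label{eT1}
\Tma^\theta\le C\|u_0\|_{L^2}^{2/\sigma}
\end{equation}
for all $-\pi/2<\theta<\pi/2$.
\end{thm}

At the critical power the mass is scale invariant, so the energy has to appear.

\begin{thm}\label{T2}
Suppose $N\ge1$ and $\alpha=4/N$. If $u_0\in\Cz\cap H^1(\R^N)$ and $E(u_0)<0$, then
\begin{equation}\label{eT2}
\Tma^\theta\le\frac{C}{-E(u_0)}
\end{equation}
for all $-\pi/2<\theta<\pi/2$, where $C$ depends only on $N$ and $\|u_0\|_{L^2}$.
\end{thm}

With the lower bound recalled above, this settles the question of~\cite{CDW}.

\begin{cor}
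Let $N\ge1$, $\alpha>0$, and let $u_0\in\Cz\cap H^1(\R^N)$ have negative energy. Then $\sup_{|\theta|<\pi/2}\Tma^\theta<\infty$ if and only if $\alpha\ge4/N$.
\end{cor}

\begin{rem}\label{scal}
The scaling $u\mapsto\lambda^{2/\alpha}u(\lambda^2t,\lambda x)$ multiplies $\Tma^\theta$, $\|u_0\|_{L^2}^2$ and $E(u_0)$ by $\lambda^{-2}$, $\lambda^{-2\sigma}$ and $\lambda^{2-2\sigma}$, respectively. Hence the power of $\|u_0\|_{L^2}$ in~\eqref{eT1} and the power of $-E(u_0)$ in~\eqref{eT2} are the only possible ones. We do not determine how the best constant in~\eqref{eT2} depends on the mass, nor whether $\Tma^\theta$ has a limit as $\theta\to\pm\pi/2$.
\end{rem}

We now describe the proofs. A solution which lives long enough solves the Schr\"odinger equation up to an error which is bounded in $L^2_{t,x}$, uniformly in $\theta$. We therefore look for bounded virial multipliers which tolerate such an error.

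For $0<\sigma\le1/2$ we use the time-dependent multiplier of~\cite{Ya,LY}; the only new point is that mass is not conserved. For $\sigma=0$ the virial identity has no coercive term to absorb the error. We then combine a mollified version of that multiplier with the local energy identity, and with a Strichartz estimate which extends that of~\cite[Lemma~2.1]{Li} to moving weights.

The range $\sigma>1/2$ calls for a different method. Let $k$ be the least integer with $k\ge2\sigma$. On a given time interval, the nonlinearity is negligible outside a set whose $k$-dimensional Hausdorff content we can estimate. We construct a convex weight with a controlled gradient, whose Hessian is at most the identity, and whose Laplacian is almost $N-k+1$ or more on that set. Losing $k-1$ directions is harmless, because $(N-k+1)\alpha>4$. The case $\sigma=1$ is borderline, and requires two such weights.

Section~\ref{Pre} contains the basic identities and a normalization. Theorem~\ref{T1} for $\sigma\le1/2$ is proved in Section~\ref{Low}, and Theorem~\ref{T2} in Section~\ref{Crit}. In Section~\ref{Vir} we establish the virial inequality which is used in Section~\ref{High} to complete the proof of Theorem~\ref{T1}. The convex weight is constructed in Appendix~\ref{App}.

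\section{The Cauchy problem and the basic identities}\label{Pre}

By~\cite[Proposition~2.1]{CDW}, the maximal solution $u$ of~\eqref{GL} belongs to
\[
C([0,\Tma^\theta),\Cz\cap H^1)\cap C((0,\Tma^\theta),H^2)\cap C^1((0,\Tma^\theta),L^2).
\]
By Duhamel's formula, $\nabla u$ is bounded and continuous on $I\times\R^N$ for every compact $I\subset(0,\Tma^\theta)$. This regularity justifies the calculations below, and it is used only qualitatively.

We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int\overline fg$, and
\begin{gather*}
q=\alpha+2,\qquad \eps=\cos\theta,\qquad K(t)=\|\nabla u(t)\|^2,\qquad P(t)=\int|u(t)|^q,\\
w=\Delta u+|u|^\alpha u,\qquad j=\sin\theta\,\Im(\overline u\nabla u),\qquad e=\tfrac12|\nabla u|^2-\tfrac1q|u|^q.
\end{gather*}
Unless we say otherwise, constants (including those implicit in $\lesssim$ and $O(\cdot)$) depend only on $N$ and $\alpha$. They never depend on $\theta$. The equation gives $|w|=|u_t|$ and
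\begin{align}
\partial_t|u|^2+2\dv j&=2\eps\Re(\overline uw),\label{mass}\\
\partial_te-\dv\Re(\overline{u_t}\nabla u)&=-\eps|u_t|^2.\label{ener}
\end{align}
From now on $u_0\ne0$ and $E(u_0)\le0$. By~\eqref{ener}, the energy is nonincreasing. Since $P-K=\Re\langle u,w\rangle$, it follows that
\begin{equation}\label{KP}
K\le\frac2qP,\qquad \frac\alpha qP\le\|u\|\,\|u_t\|.
\end{equation}
In particular $\|u\|$ is nondecreasing by~\eqref{mass}, so that $P>0$.

\begin{lem}\label{norm}
There exist $T_0>4$ and $C_0$, depending only on $\alpha$, such that if $\Tma^\theta>T_0$ and $M=C_0\|u_0\|^2$, then
\begin{equation}\label{H}
\sup_{0\le t\le4}\|u(t)\|^2\le M,\qquad \eps^2\int_0^4\|u_t\|^2\,dt\le M.
\end{equation}
\end{lem}

\begin{proof}
By~\cite[Lemma~5.2]{CDW}, there is $C_\alpha>1$ such that $\Tma^\theta\le\frac{\alpha+4}\alpha\tau$, where $[0,\tau)$ is the maximal interval on which $\|u\|^2\le C_\alpha\|u_0\|^2$. Take $T_0=5(\alpha+4)/\alpha$, so that $\tau>5$. If $E(u(4))<0$, then~\eqref{CDW} applies to the initial value $u(4)$, whose lifespan exceeds $1$. Thus in all cases
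\[
\eps^2\int_0^4\|u_t\|^2\,dt\le-\eps E(u(4))\le\frac{C_\alpha\|u_0\|^2}{\alpha(\alpha+2)}.\qedhere
\]
\end{proof}

\emph{In the rest of the paper we assume that $\Tma^\theta>4$ and that~\eqref{H} holds.} By Lemma~\ref{norm} and the scaling of Remark~\ref{scal}, Theorems~\ref{T1} and~\ref{T2} follow respectively from the assertions
\begin{align}
M&\ge c(N,\alpha)>0&&\text{if }\sigma>0,\label{goal1}\\
-E(u_0)&\le C(N,M)&&\text{if }\sigma=0.\label{goal2}
\end{align}
To prove~\eqref{goal1}, we will derive differential inequalities for
\[
Z(t)=\int_{I(t)}P,\qquad I(t)=[2-t,2+t],\qquad 1\le t<2.
\]
Note that $Z'(t)=P(2-t)+P(2+t)$.

Let $A:H^1\to L^2$ be bounded and skew-symmetric, and set
\[
J_A=\sin\theta\,\Im\langle u,Au\rangle,\qquad V_A=-2\Re\langle w,Au\rangle.
\]
Since $J_A'=2\sin\theta\,\Im\langle u_t,Au\rangle$ and $\langle w,Au\rangle=e^{i\theta}\langle u_t,Au\rangle$, we have the virial identity
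\begin{equation}\label{vir}
J_A'=V_A+2\eps\Re\langle u_t,Au\rangle.
\end{equation}
The basic example is $A_X=X\cdot\nabla+\frac12\dv X$, where $X\in W^{1,\infty}(\R^N,\R^N)$. In this case $J_{A_X}=\int X\cdot j$, and integration by parts gives
\begin{align}
-2\Re\langle|u|^\alpha u,A_Xu\rangle&=-\frac\alpha q\int\dv X\,|u|^q,\label{virN}\\
-2\Re\langle\Delta v,A_Xv\rangle&=2\Re\int\nabla\overline v\cdot DX\,\nabla v+\frac12\int\nabla\dv X\cdot\nabla|v|^2,\label{virL}
\end{align}
the latter for $X\in W^{2,\infty}$ and $v\in H^2$. If $X$ depends on $t$, and is bounded and Lipschitz in $(t,x)$ on compact time intervals, then $\int X\cdot j$ is locally Lipschitz, and~\eqref{vir} holds a.e. with the term $\int X_t\cdot j$ added on the right.

\section{Proof of Theorem~\ref{T1}: the case $\sigma\le1/2$}\label{Low}

We first recall the multiplier of~\cite{Ya,LY}. Let $m\in C^1(\R)\cap L^1(\R)$ be nonnegative and nonzero, with $m'$ bounded. Set
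\[
F(y)=\int_{-\infty}^ym,\qquad m_\ell(y)=2\int_0^1(1-z)m(y+\ell z)\,dz,\qquad m^*=\sup_{\ell\in\R}m_\ell .
\]
The function $m^*\ge m$ is positive and Lipschitz, and it vanishes at infinity. Given $a>0$, let $\widehat H$ be the convex envelope of $H(y)=y^2/2-a\int_0^yF$, and put
\[
d=H-\widehat H\ge0,\qquad \xi_a=y-\widehat H'=aF+d'.
\]
The next lemma is taken from~\cite[Section~2]{Ya} and~\cite[Section~2]{LY}. We include a short proof.

\begin{lem}\label{Yang}
\begin{enumerate}[{\rm(i)}]
\item The set $\{d>0\}=\{am^*>1\}$ is bounded, and $\xi_a'=1$ on it. On its complement $\xi_a=aF$. Moreover $\xi_a$ is Lipschitz, $0\le\xi_a'\le1$ and $0\le\xi_a\le a\|m\|_{L^1}$.
\item Let $a_0,L>0$ and $\xi=\frac1L\int_{a_0}^{a_0e^L}\xi_a\frac{da}a$. Then $\xi\in W^{2,\infty}(\R)$, $\xi'=1$ where $a_0m>1$, and
$\int|\xi''m'|\lesssim L^{-1}\int_{\{m>0\}}(m')^2/m$.
\end{enumerate}
\end{lem}

\begin{proof}
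We have $H(y+\ell)-H(y)-\ell H'(y)=\frac{\ell^2}2(1-am_\ell(y))$, so $d(y)=0$ exactly when $am^*(y)\le1$. At such points $\widehat H'=H'$, while $\widehat H$ is affine on each component of $\{d>0\}$. This gives (i), and also
\[
1-\xi'=\frac1L\int_{a_0}^{a_0e^L}(1-am)\mathbf 1_{\{am^*\le1\}}\frac{da}a .
\]
Hence $\xi'$ is Lipschitz and $L|\xi''|\le(|m'|+|(m^*)'|)/m^*$. Let $g(y)$ be the supremum of $\int_I|m'|/\int_Im$ over the intervals $I\ni y$. Since $m_\ell(y)$ is an average of means of $m$ over such intervals, $|m_\ell'|\le gm_\ell$. The supremum defining $m^*$ is attained, so $|(m^*)'|\le gm^*$ a.e. Therefore $L\int|\xi''m'|\le2\int g^2m$. Finally, $g$ is the uncentered maximal function of $|m'|/m$ for the measure $m\,dy$, and on the line this operator is bounded on $L^2(m\,dy)$ by an absolute constant.
\end{proof}

For $1\le k\le N$, let $m^k(t,y)$ and $p^k(t,y)$ be the integrals of $|u|^2$ and of $j_k$ over the hyperplane $\{x_k=y\}$ (their values at $y$, if $N=1$). Let $(m,p)$ be either $(m^k,p^k)$ or its convolution in $y$ with a fixed mollifier. Since $u(t)\in H^2$, the above construction applies for each $t\in(0,4)$. By~\eqref{mass}, $F\in C^1((0,4),L^\infty(\R))$ and
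\begin{equation}\label{Ft}
F_t=-2p+\gamma,\qquad |\gamma|\le\Gamma(t):=2\eps\sqrt M\,\|u_t\|.
\end{equation}

\begin{lem}\label{time}
The function $\xi=\xi_a$ is locally Lipschitz in $t$, uniformly in $y$. Set $b=1-\xi_y$, $U(t)=\{y;\ b<1/2\}$ and $D(t)=\|\xi_t\|_{L^2(U(t))}$. For a.e. $t$,
\begin{gather}
\int_\R\xi_tp\le-\frac{D^2}{4a}+a^2M\Gamma^2+2a\Gamma\int_\R b|p|,\label{t1}\\
|\xi_t|\le4ab|p|+a\Gamma\quad\text{a.e. outside }U(t).\label{t2}
\end{gather}
\end{lem}

\begin{proof}
We use the superscripts $1,2$ for two values of $t$. The formula
\[
\widehat H'(y)=\sup_{y_1<y}\ \inf_{y_2>y}\frac{H(y_2)-H(y_1)}{y_2-y_1}
\]
shows that $\|\xi^1-\xi^2\|_{L^\infty}\le a\|F^1-F^2\|_{L^\infty}$, which is the first assertion. Since $bd=0$, an integration by parts yields
\[
\int(\xi^1-\xi^2)(d^1-d^2)_y=-\int(b^1d^2+b^2d^1)\le0 .
\]
The supports of $d$ are bounded locally uniformly in $t$, and $d_y=\xi-aF$. By dominated convergence, $\int\xi_t(\xi_t-aF_t)\le0$ for a.e. $t$.

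Almost everywhere outside $U$ we have $\xi=aF$, hence $\xi_t=aF_t$. There, \eqref{Ft} gives~\eqref{t2} and $\xi_tp\le2a\Gamma b|p|$. It also follows that $\int_U\xi_t(\xi_t+2ap-a\gamma)\le0$, so that
\[
\int_U\xi_tp\le-\frac{D^2}{2a}+\frac12\Gamma|U|^{1/2}D\le-\frac{D^2}{4a}+\frac a4\Gamma^2|U|.
\]
As $|U|\le2\int\xi_y\le2aM$, we obtain~\eqref{t1}.
\end{proof}

\begin{proof}[Proof of~\eqref{goal1} for $0<\sigma\le1/2$]
Suppose that $M\le1$ is small. By~\eqref{KP} and the Gagliardo-Nirenberg inequality, $K^\sigma M^{1-\sigma}\gtrsim1$, so we may assume that $P\ge K\ge1$ on $[0,4]$. The hypothesis $\sigma\le1/2$ means that $\nu=(N-1)\alpha/4\le1$. The Gagliardo-Nirenberg inequality on the hyperplanes $\{x_k=y\}$ and H\"older's inequality in $y$ give, as in~\cite[Lemma~3.2]{LY},
\[
\int_{\{a_0m^k(t,x_k)\le1\}}|u|^q\,dx\lesssim a_0^{-\alpha/2}M^{1-\nu}K^\nu\le a_0^{-\alpha/2}K.
\]
(This is obvious if $N=1$.) Let $\xi^k$ be the function of Lemma~\ref{Yang}~(ii) associated with $m^k$, and let $X=(\xi^1(t,x_1),\dots,\xi^N(t,x_N))$. Since $\int(m^k_y)^2/m^k\le4K$, we deduce from~\eqref{virN} and~\eqref{virL} that
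\[
V_{A_X}\le2K-\frac{N\alpha}qP+C\Bigl(a_0^{-\alpha/2}+\frac1L\Bigr)K .
\]
By~\eqref{KP}, we can fix $a_0$ and $L$, depending only on $N$ and $\alpha$, so that $V_{A_X}\le-2\kappa P$ with $\kappa=(N\alpha-4)/4q>0$.

Let $J=\int X\cdot j$. We have $|J|\lesssim\sqrt{MP}$ and $\|A_Xu\|+\|p^k\|_{L^1}\lesssim\sqrt P$. Averaging~\eqref{t1} in $a$ and using~\eqref{vir}, we find
\[
J'\le-2\kappa P+C\eps\|u_t\|\sqrt P+C\eps^2\|u_t\|^2\le-\kappa P+C\eps^2\|u_t\|^2 .
\]
Integration over $I(t)$ gives $Z\lesssim\sqrt{MZ'}+M$. Since $Z\ge2$ and $M$ is small, $Z^2\lesssim MZ'$ on $[1,2)$. Hence $1\lesssim M/Z(1)\le M$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Crit}

In this section $\alpha=4/N$, and constants may also depend on $M$. Replacing $u$ by $\overline u$ if necessary, we assume $\theta\ge0$, so that $|e^{i\theta}-i|\le2\eps$.

Fix an even function $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$, and a number $a\ge25$ which will depend only on $N$. Let $\xi^k,b^k,D^k$ be as in Lemma~\ref{time}, for $m=\phi*m^k$. Define
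\begin{gather*}
X^k=\phi*\xi^k,\qquad \beta^k=1-X^k_y=\phi*b^k,\qquad G=\sum_k\int\beta^k(t,x_k)|\partial_ku|^2\,dx,\\
\Lambda^2=G+\sum_k(D^k)^2,\qquad \omega=1+\eps\|u_t\|.
\end{gather*}
We have $0\le\beta^k\le1$, and $X^k$ and each of its $y$-derivatives are $O(1)$. By~\eqref{H} and~\eqref{KP}, $\int_0^4\omega^2\lesssim1$ and $\eps P\lesssim\omega$. Since $\int b^k|\phi*p^k|\le\int\beta^k|p^k|\le\sqrt{MG}$, Lemma~\ref{time} gives
\begin{equation}\label{Xt}
\int X^k_tp^k\le-\frac{(D^k)^2}{4a}+C\omega(\omega+\Lambda),\qquad
\|X^k_t\|_{L^\infty}+\|\beta^k_t\|_{L^\infty}\lesssim\omega+\Lambda .
\end{equation}
If $\beta^k(t,y)>0$, then $a(\phi*m^k)^*(y')\le1$ at some point $y'$ with $|y'-y|<1$. Taking $\ell=\pm5$, we see that the integral of $\phi*m^k$ over $(y'-4,y'+4)$ is at most $25/a$. Thus
\begin{equation}\label{small}
\beta^k(t,y)>0\quad\Longrightarrow\quad\int_{\{|x_k-y|<2\}}|u(t)|^2\le\frac{25}a .
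\end{equation}
Fix $\chi=\chi_0^2$, where $\chi_0\in C_c^\infty(0,4)$ is nonzero and $0\le\chi_0\le1$, and set
\[
\mathcal D=\Bigl(\int_0^4\chi\Lambda^2\,dt\Bigr)^{1/2}<\infty.
\]

\begin{lem}\label{Str}
If $a=a(N)$ is large enough, then $\iint\chi\beta^k|u|^q\,dx\,dt\lesssim1+\mathcal D$ for $1\le k\le N$.
\end{lem}

\begin{proof}
Write $B=\chi(t)\beta^k(t,x_k)$. Since $B\ge0$ and $|\partial_k^2B|\lesssim1$, we have $|\partial_kB|\lesssim\sqrt B$. Choose $\zeta\in C_c^\infty(\frac14,2)$ equal to $1$ on $[\frac12,1]$, and $\zeta_0\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, both with values in $[0,1]$. For integers $l\ge0$ and $n$, set
\[
\psi=\zeta(2^lB)\zeta_0(x_k-n),\qquad S=\{2^{-l-2}<B<2^{1-l},\ |x_k-n|<1\},\qquad v=\psi u.
\]
Then $v$ has compact support in time, $\|v\|^2\le25/a\le1$ by~\eqref{small}, and
\begin{gather*}
v_t=i\Delta v+i\mathbf 1_S|u|^\alpha v+f,\\
f=(e^{i\theta}-i)\psi w+\psi_tu-2i\partial_k\psi\,\partial_ku-i(\partial_k^2\psi)u .
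\end{gather*}
By~\eqref{Xt},
\begin{equation}\label{fb}
2^{-l}|f|\lesssim\mathbf 1_S\bigl(\eps|u_t|+(\omega+\chi\Lambda)|u|+\sqrt B\,|\partial_ku|\bigr).
\end{equation}

On the open set of times at which $v\ne0$, consider the measure
\[
d\lambda=\Bigl(\frac{\|f\|}{\|v\|}+\int\mathbf 1_S|u|^q\,dx\Bigr)dt .
\]
Since $|\frac d{dt}\log\|v\||\le\|f\|/\|v\|$, this measure is infinite near both ends of each component. We may therefore split the set into intervals of measure $\eta$, for any given $\eta\in(0,1)$. On such an interval $I=[t_0,t_1]$, the norm $\|v\|$ varies by a factor less than $3$. Strichartz's estimate (see~\cite[Section~2.3]{Ca}) for the admissible pair $(q,q)$ gives
\[
\|v\|_{L^q(I\times\R^N)}\le C_N\bigl(\|v(t_0)\|+\eta^{\alpha/q}\|v\|_{L^q(I\times\R^N)}\bigr).
\]
For $\eta=\eta(N)$ small we obtain $\int_I\int|v|^q\le C_N\int_I\|v\|^q\,d\lambda$, with a new constant $C_N$. Summing over the intervals,
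\[
\iint|v|^q\le C_N\int\|v\|\,\|f\|\,dt+C_Na^{-q/2}\iint_S|u|^q .
\]
We multiply by $2^{-l}$ and sum over $l$ and $n$. The sets $S$ have bounded overlap, and
$B\le\sum2^{-l}\psi^q\le\sum2^{-l}\mathbf 1_S\le CB$ with an absolute constant. By~\eqref{fb} and the Cauchy-Schwarz inequality,
\[
\iint B|u|^q\le C\int_0^4(\omega+\sqrt\chi\,\Lambda)\,dt+C_Na^{-q/2}\iint B|u|^q .
\]
The last term is absorbed when $a$ is large.
\end{proof}

\begin{proof}[Proof of~\eqref{goal2}]
Let $X=(X^1(t,x_1),\dots,X^N(t,x_N))$ and $J=\int X\cdot j$. Since $N\alpha=4$, formulas~\eqref{virN} and~\eqref{virL} give
\begin{equation}\label{Vc}
V_{A_X}=4E(u)-2G+\frac\alpha q\sum_k\int\beta^k|u|^q+O(1).
\end{equation}
We have no bound on $K$, so $J$ and the last term of~\eqref{vir} cannot be estimated directly. Instead, we show that they are time derivatives up to acceptable errors. Set
\[
\Phi(t,x)=\sum_k\int_{x_k-X^k(t,x_k)}^{x_k}X^k(t,z)\,dz .
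\]
Then $\partial_k\Phi=X^k-\beta^k\,X^k(t,x_k-X^k)$, and so
\[
|\Phi|+|\nabla\Phi|\lesssim1,\qquad|X^k-\partial_k\Phi|\lesssim\beta^k,\qquad|\Phi_t|\lesssim\omega+\Lambda .
\]
We test~\eqref{mass} and~\eqref{ener} against $\Phi$. Since $\eps\int|e|\lesssim\eps P\lesssim\omega$, we get
\begin{align}
J&=\int\nabla\Phi\cdot j+O(\Lambda)=\frac12\frac d{dt}\int\Phi|u|^2+O(\omega+\Lambda),\label{Jc}\\
\eps\Re\langle u_t,A_Xu\rangle&=\eps\int\nabla\Phi\cdot\Re(\overline{u_t}\nabla u)+O(\omega(1+\Lambda))\notag\\
&=-\eps\frac d{dt}\int\Phi e+O(\omega(\omega+\Lambda)).\label{Fc}
\end{align}
It follows from~\eqref{vir}, \eqref{Xt}, \eqref{Vc} and~\eqref{Fc} that
\[
\frac d{dt}\Bigl(J+2\eps\int\Phi e\Bigr)\le4E(u_0)-\frac{\Lambda^2}{8a}+C\omega^2+\sum_k\int\beta^k|u|^q .
\]
Multiply by $\chi$ and integrate. By~\eqref{Jc}, integration by parts and the bound $|\chi'|\lesssim\sqrt\chi$, the left-hand side contributes $O(1+\mathcal D)$. Lemma~\ref{Str} now yields $-E(u_0)+\mathcal D^2\lesssim1+\mathcal D$, which implies~\eqref{goal2}.
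\end{proof}

\section{A virial inequality adapted to the concentration set}\label{Vir}

The following lemma provides our weights. Its proof is in Appendix~\ref{App}.

\begin{lem}\label{geo}
Let $1\le k\le N$ be an integer, let $0<\delta<1$, and let $\Omega\subset\R^N$ be a finite union of open balls $B(x_l,\rho_l)$. There exists $\Psi\in C^\infty(\R^N)$ such that
\[
0\le D^2\Psi\le\Id,\qquad|\nabla\Psi|\le\frac{C_N}\delta\Bigl(\sum_l\rho_l^k\Bigr)^{1/k}\qquad\text{on }\R^N,
\]
and $\Delta\Psi\ge(1-\delta)(N-k+1)$ on $\Omega$.
\end{lem}

There is no useful bound on the third derivatives of $\Psi$, so we cannot take $X=\nabla\Psi$ in~\eqref{virL}. We will instead let each frequency of $u$ see the field smoothed at a scale larger than its wavelength, in the manner of a paraproduct~\cite{Bo}.

Write $f_s=s^{-N}f(\cdot/s)$ for the dilates of a kernel $f$. Fix real radial functions $\phi,\varphi\in C_c^\infty(B(0,1))$ such that $\phi\ge0$, $\int\phi=1$, $\int\varphi=0$, and such that the operators $Q_s=\varphi_s*{}$ satisfy Calder\'on's formula $\int_0^\infty Q_s^2\dss=\Id$. The operator $\Pi_s=\int_s^\infty Q_r^2\frac{dr}r$ is then the convolution with $\pi_s$, where $\pi\in C_c^\infty(\R^N)$ and $\int\pi=1$. By Plancherel's theorem and duality,
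\begin{equation}\label{LP}
\begin{gathered}
\int_0^\infty\|Q_sv\|^2\dss=\|v\|^2,\qquad\int_0^\infty s^{-2}\|Q_sv\|^2\dss\lesssim\|\nabla v\|^2,\\
\Bigl\|\int_0^\infty Q_sf(s)\dss\Bigr\|^2\le\int_0^\infty\|f(s)\|^2\dss .
\end{gathered}
\end{equation}

\begin{prop}\label{main}
Suppose $\sigma>0$ and $M\le1$. There exist $n,C_1\ge1$, depending only on $N$ and $\alpha$, with the following property. Let $I=I(t_*)$ and $Z=Z(t_*)$ for some $t_*\in[1,2)$. Let $k$ be an integer with $2\sigma\le k\le N$, let $0<\delta\le1/2$, and let $h$ be a measurable function with $s/\delta\le h(s)\le s/\delta^3$. Set
\[
s_0=\min\{1,Z^{-\frac1{N\alpha}}\},\qquad R=C_1\delta^{-n}(s_0^{k-2\sigma}Z)^{1/k},\qquad\kappa_k=\frac\alpha q(2\sigma+1-k).
\]
Then there are a smooth function $\Psi$ and a Lipschitz field $X$, independent of time, such that
\begin{equation}\label{field}
|X|,|\nabla\Psi|\le R,\qquad|DX|+|D^2\Psi|\lesssim1,\qquad|X-\nabla\Psi|\lesssim\delta^{-n}Z^{1/N},
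\end{equation}
and such that the skew-symmetric operator
\[
A=\int_0^RQ_sA_{X_s}Q_s\dss,\qquad X_s:=\phi_{h(s)}*X,
\]
satisfies on $I$
\begin{gather}
\|Au\|\lesssim R\sqrt K,\qquad|J_A|\lesssim R\sqrt K\min\{\sqrt M,R\sqrt K\},\label{Ab}\\
V_A+\kappa_kP+2G\le\mathcal E,\qquad\text{where}\quad G=\int_0^R\|(\Id-DX_s)\nabla Q_su\|^2\dss .\label{Vb}
\end{gather}
Here $\mathcal E(t)\ge0$ and
\begin{equation}\label{Eb}
\int_I\mathcal E\,dt\lesssim\delta Z+\delta^{-n}M^{\alpha/2}\min\{Z,\sqrt Z\}.
\end{equation}
\end{prop}

\begin{proof}
Define $\eta\in(0,1)$ by $\eta^{\alpha/2}=\delta^{4q+1}$, and let $\HL$ be the Hardy-Littlewood maximal operator.

\smallskip
\emph{Step 1. The concentration set.} We use a covering argument of the type familiar from partial regularity theory~\cite{CKN}. The measure
\[
d\mu=\Bigl(\int_I(|\nabla u|^2+|u|^q)\,dt\Bigr)dx
\]
has total mass at most $2Z$. Call a ball $B(x,2s)$ \emph{heavy} if $s\le s_0$ and $\mu(B(x,2s))>\eta s^{2\sigma}$. By Vitali's lemma, there are disjoint heavy balls $B(x_l,2s_l)$ such that every heavy ball $B(x,2s)$ meets one of them with $s\le2s_l$. They are finite in number: since $\mu$ has a bounded density and $2\sigma<N$, the radii of heavy balls are bounded below. Set
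\begin{gather*}
\rho_l=8\delta^{-8}s_l,\qquad\Omega=\bigcup_lB(x_l,\rho_l),\\
d(x)=\operatorname{dist}(x,\R^N\setminus\Omega),\qquad\ell(x)=\delta^8d(x).
\end{gather*}
If $B(x,2s)$ is heavy, then $d(x)\ge\rho_l-6s_l\ge\delta^{-8}s$ for some $l$. Consequently
\begin{equation}\label{light}
\mu(B(x,2s))\le\eta s^{2\sigma}\qquad\text{whenever }\ell(x)<s\le s_0 .
\end{equation}
Moreover, for every $k'\ge2\sigma$,
\begin{equation}\label{cont}
\sum_ls_l^{k'}\le2\eta^{-1}s_0^{k'-2\sigma}Z .
\end{equation}

\smallskip
\emph{Step 2. The scales above $\ell(x)$.} Set
\[
u_s^*(t,x)=\sup_{B(x,s)}|Q_su(t)|,\qquad g(t,x)=\int_{\ell(x)}^\infty u_s^*(t,x)\dss .
\]
We claim that
\begin{equation}\label{gb}
\int_I\int g^q\lesssim\eta^{\alpha/2}Z+M^{\alpha/2}\min\{Z,\sqrt Z\}.
\end{equation}
Denote by $[f]$ the mean of $|f|$ over $B(x,2s)$. On $B(x,s)$ we have, by Poincar\'e's inequality and~\eqref{GL},
\begin{equation}\label{pt}
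|Q_su|\lesssim\min\{[u],s[\nabla u]\},\qquad|\partial_tQ_su|\lesssim s^{-1}[\nabla u]+[|u|^{\alpha+1}].
\end{equation}
Let $\ell(x)<s\le s_0$. Each $t\in I$ lies in an interval $I'\subset I$ of length $s^2$. By~\eqref{light}, the mean of $|\nabla u|^2+|u|^q$ over $I'\times B(x,2s)$ is $\lesssim\eta s^{2\sigma-N-2}=\eta s^{-2q/\alpha}$. Hence, on $B(x,s)$,
\[
|Q_su(t)|\le\int_{I'}\bigl(s^{-2}|Q_su|+|\partial_tQ_su|\bigr)\lesssim(\eta^{\frac12}+\eta^{\frac{\alpha+1}q})s^{-2/\alpha}\lesssim\eta^{\frac12}s^{-2/\alpha}.
\]
Arguing as in Hedberg's inequality~\cite{He}, we bound the contribution of $s\le s_0$ to $g$ by
\[
C\int_0^\infty\min\{\eta^{1/2}s^{-2/\alpha},\,s\HL(\nabla u)\}\dss\lesssim\bigl(\eta^{\alpha/2}\HL(\nabla u)^2\bigr)^{1/q}.
\]
By the maximal theorem, this accounts for the first term in~\eqref{gb}. Next, \eqref{pt} gives
\[
\|u_s^*\|_{L^q}^q\le\|u_s^*\|_{L^\infty}^\alpha\|u_s^*\|^2\lesssim(Ms^{-N})^{\alpha/2}\min\{M,s^2K\}.
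\]
Since $N\alpha/2>2$, Minkowski's inequality yields
\[
\Bigl\|\int_{s_0}^\infty u_s^*\dss\Bigr\|_{L^q}^q\lesssim M^{\alpha/2}s_0^{-N\alpha/2}\min\{M,s_0^2K\}.
\]
The integral over $I$ of the right-hand side is $\lesssim M^{\alpha/2}Z$ if $Z\le1$, and $\lesssim M^{\alpha/2}\sqrt Z$ if $Z\ge1$. This proves~\eqref{gb}.

\smallskip
\emph{Step 3. The field.} Let $\Psi$ be given by Lemma~\ref{geo} ($\Psi=0$ if $\Omega$ is empty). Comparing volumes, we have $d\le(\sum\rho_l^N)^{1/N}\le(\sum\rho_l^k)^{1/k}$. By~\eqref{cont}, we can choose $n\ge4q$ and $C_1$ so that
\[
|\nabla\Psi|\le R,\qquad d\le R,\qquad d\lesssim\delta^{-n}Z^{1/N}.
\]
The regularized distance~\cite[Chapter~VI, Theorem~2]{St} provides a Lipschitz function $r$ on $\R^N$, smooth in $\Omega$, such that $\delta d\lesssim r\le\delta d$, $|\nabla r|\lesssim\delta$, and $|D^2r|\lesssim\delta/d$ in $\Omega$. Define
\[
X(x)=\int\nabla\Psi(x+r(x)z)\phi(z)\,dz .
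\]
Then~\eqref{field} holds, and for a.e. $x$
\begin{equation}\label{DX}
DX(x)=\int D^2\Psi(x+rz)(\Id+z\otimes\nabla r)\phi(z)\,dz=S(x)+O(\delta),
\end{equation}
where $S(x)$ is symmetric and $0\le S(x)\le\Id$. Since $B(x,r(x))\subset\Omega$ for $x\in\Omega$,
\begin{equation}\label{dvX}
\dv X\ge(N-k+1)\mathbf 1_\Omega-C\delta .
\end{equation}
Changing variables to $y=x+rz$ in~\eqref{DX} and differentiating the kernel, we also get
\begin{equation}\label{D2X}
|D^2X|\lesssim(\delta d)^{-1}\qquad\text{in }\Omega .
\end{equation}
By~\eqref{LP},
\[
\int_0^R\|Q_su\|^2\dss\lesssim\min\{M,R^2K\},\qquad\int_0^R\|A_{X_s}Q_su\|^2\dss\lesssim R^2K .
\]
Thus the integral defining $Au$ converges in $L^2$, and~\eqref{Ab} holds. The same bounds show that $A$ maps $H^1$ boundedly into $L^2$.

\smallskip
\emph{Step 4. The linear term.} The matrix $DX_s$ has the same form as the right-hand side of~\eqref{DX}. Hence
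\[
\Re(\overline\zeta\cdot DX_s\zeta)\le(1+C\delta)|\zeta|^2-|(\Id-DX_s)\zeta|^2,\qquad\zeta\in\mathbb C^N.
\]
Also $|\nabla\dv X_s|\lesssim1/h(s)\le\delta/s$. We apply~\eqref{virL} to $X_s$ and $v=Q_su$, and integrate in $s$. By~\eqref{LP},
\begin{equation}\label{lin}
-2\Re\langle\Delta u,Au\rangle\le2K-2G+C\delta K .
\end{equation}

\smallskip
\emph{Step 5. The nonlinear term.} We claim that for a.e. $x$,
\begin{equation}\label{comp}
|Au-A_Xu|\lesssim\delta\HL u+\delta^{-3}g .
\end{equation}
Let $x$ be a point where $X$ is differentiable, and set $L(y)=X(x)+DX(x)(y-x)$. As $L$ is affine, $[A_L,Q_s]$ is a convolution operator, so it commutes with $Q_s$. This means that $Q_sA_LQ_s=\frac12(Q_s^2A_L+A_LQ_s^2)$. Since $u(t)\in C^1\cap L^2$, both $\Pi_sA_Lu(x)$ and $A_L\Pi_su(x)$ tend to $A_Lu(x)=A_Xu(x)$ as $s\to0$, and to $0$ as $s\to\infty$. Hence $A_Xu(x)=\int_0^\infty Q_sA_LQ_su(x)\dss$, and
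\[
(Au-A_Xu)(x)=\int_0^\infty Q_sA_{W_s}Q_su(x)\dss,\qquad W_s=\mathbf 1_{\{s\le R\}}X_s-L .
\]
Moving $A_{W_s}$ onto the kernel of the outer $Q_s$, we see that
\[
|Q_sA_{W_s}Q_su(x)|\lesssim c(s)u_s^*(x),\qquad c(s)=\sup_{B(x,s)}\bigl(s^{-1}|W_s|+|DW_s|\bigr).
\]
For all $s$ we have $c(s)\lesssim\delta^{-3}$. Indeed, on $B(x,s)$, $|W_s|\lesssim h(s)$ if $s\le R$, and $|W_s|\lesssim R+s\lesssim s$ if $s>R$. Thus the scales $s>\ell(x)$ contribute $O(\delta^{-3}g)$.

If $s\le\ell(x)$, then $s\le R$ and $s+h(s)\le d(x)/2$. As $W_s=\phi_{h(s)}*(X-L)$, Taylor's formula and~\eqref{D2X} give
\[
c(s)\lesssim\frac{h(s)^2}{s\,\delta d(x)}\le\frac{\delta s}{\ell(x)} .
\]
Since $u_s^*\lesssim\HL u$, these scales contribute $O(\delta\HL u)$, and~\eqref{comp} is proved.

Outside $\Omega$ we have $\ell=0$, so $|u|\lesssim g$ by Calder\'on's formula. We combine this with~\eqref{virN}, \eqref{dvX}, \eqref{comp}, the maximal theorem and Young's inequality, and obtain
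\begin{equation}\label{nl}
-2\Re\langle|u|^\alpha u,Au\rangle\le-\frac\alpha q(N-k+1)P+C\delta P+C\delta^{-4q}\int g^q .
\end{equation}
Finally, $2K\le4P/q$ and $(N-k+1)\alpha-4=q\kappa_k$. Adding~\eqref{lin} and~\eqref{nl}, we get~\eqref{Vb} with $\mathcal E=C\delta P+C\delta^{-4q}\int g^q$. Estimate~\eqref{Eb} follows from~\eqref{gb} and the choice of $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T1}: the case $\sigma>1/2$}\label{High}

We prove~\eqref{goal1}. Let $k$ be the least integer with $k\ge2\sigma$. Then $2\le k\le N$ and $\kappa:=\kappa_k>0$. We use Proposition~\ref{main} with $\delta=\delta_0$ and $h(s)=s/\delta_0$. By~\eqref{Eb}, if $\delta_0=\delta_0(N,\alpha)$ is fixed small and $M$ is small enough, then
\begin{equation}\label{E4}
\int_I\mathcal E\,dt\le\frac\kappa4Z .
\end{equation}
Let $t\in[1,2)$ and $I=I(t)$. By~\eqref{H} and~\eqref{ener},
\[
\mathcal F:=\eps^2\int_I\|u_t\|^2\le\min\{M,-E(u(2+t))\}\le\min\{M,Z'(t)\}.
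\]
Integrating~\eqref{vir} over $I$, and using~\eqref{Ab}, \eqref{Vb} and~\eqref{E4}, we obtain
\[
Z\lesssim|J_A(2-t)|+|J_A(2+t)|+R\sqrt{\mathcal FZ}.
\]
By~\eqref{Ab} and Young's inequality, this gives the two inequalities
\begin{equation}\label{two}
Z\lesssim R^2Z',\qquad Z\lesssim R\sqrt{MZ'}+R^2M\qquad\text{on }[1,2),
\end{equation}
where $R$ is the function of $Z(t)$ defined in Proposition~\ref{main}. Since $R\lesssim Z^{1/k}$ and $Z>0$, the first one shows that $(Z^{2/k})'\gtrsim1$. Therefore
\begin{equation}\label{c0}
Z\ge c_0\quad\text{on }[3/2,2),\qquad c_0=c_0(N,\alpha)>0 .
\end{equation}
On this interval $R^2\lesssim Z$, so for small $M$ the second inequality in~\eqref{two} becomes
\begin{equation}\label{ode}
Z^2\lesssim MR^2Z' .
\end{equation}

\subsection*{The case $\sigma\ne1$}
Either $k\ge3$, or $k=2>2\sigma$. In both cases the definition of $R$ and~\eqref{c0} give $R^2\lesssim Z^{1-\nu}$ on $[3/2,2)$, for some $\nu=\nu(N,\alpha)>0$. Thus $Z^{1+\nu}\lesssim MZ'$ by~\eqref{ode}. Integrating over $[3/2,2)$, we find $1\lesssim Mc_0^{-\nu}$, which is~\eqref{goal1}.

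\subsection*{The case $\sigma=1$}
Now $N\ge3$, $k=2$, and $R$ is a fixed multiple of $\sqrt Z$. Inequality~\eqref{ode} only gives exponential growth. In particular
\begin{equation}\label{big}
Z(7/4)\ge c_0e^{c/M},
\end{equation}
which is as large as we wish when $M$ is small. Let $\nu=1/(6n+12)$. We claim that
\begin{equation}\label{dbl}
\tfrac74\le t_1<t_2<2,\quad Z(t_2)\le2Z(t_1)\qquad\Longrightarrow\qquad t_2-t_1\lesssim Z(t_2)^{-\nu/3}.
\end{equation}
Granting this, we cut $[7/4,2)$ at the successive doubling times of $Z$ and sum a geometric series. We get $1\lesssim Z(7/4)^{-\nu/3}$, which with~\eqref{big} proves~\eqref{goal1}.

To prove~\eqref{dbl}, write
\[
Z=Z(t_2),\qquad I=I(t_2),\qquad\tau=t_2-t_1,\qquad\delta=Z^{-\nu}.
\]
Then $\delta\le1/2$ and
\begin{equation}\label{56}
\delta^{-n-1}Z^{5/6}=\delta Z .
\end{equation}
We may assume $\tau\ge\delta$. Choose $t_3\in[t_1+\tau/2,t_2]$ with $Z'(t_3)\le2Z/\delta$. Let $\Psi,X,A$ be the objects associated as above with $I$, $k=2$ and $\delta_0$, and write $J=J_A$. For $t\in[t_1,t_3]$, integration of~\eqref{vir} over $I(t)$ gives
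\[
\frac\kappa2Z\le\kappa Z(t)\le J(2-t)-J(2+t)+\frac\kappa4Z+C\sqrt M\,Z .
\]
We absorb the last two terms and integrate in $t$ to obtain
\begin{equation}\label{avg}
\tau Z\lesssim\sup_{I'}\Bigl|\int_{I'}J\,dt\Bigr|,
\end{equation}
where $I'$ runs over the subintervals of $I(t_3)$. It remains to bound the right-hand side by $C\delta^{1/3}Z$. The integral of $J$ measures a displacement of mass, and we will control it by means of a second weight.

\smallskip
\emph{Step 1. The second weight.} Set
\[
s_-=\delta Z^{-1/2},\qquad s_+=\delta^{-1}Z^{-1/2},\qquad h_0=\delta^{-2}Z^{-1/2}.
\]
We apply Proposition~\ref{main} on $I$ with $k=3$, with the present $\delta$, and with $h(s)=h_0$ on $[s_-,s_+]$ and $h(s)=s/\delta$ elsewhere. We mark the resulting objects with a tilde. Note that $\kappa_3=0$ and $s_+\le1\le\widetilde R\lesssim\delta^{-n}Z^{1/3}$. Integrating~\eqref{vir} over $I(t_3)$ and using~\eqref{Ab}--\eqref{Eb} and~\eqref{56}, we get
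\begin{equation}\label{gain}
\int_{I(t_3)}\widetilde G\,dt\lesssim\widetilde R\sqrt{Z/\delta}+\delta Z+\delta^{-n}\sqrt Z\lesssim\delta Z .
\end{equation}
Define
\[
Y(x)=x-(\phi_{h_0}*\widetilde X)(x),\qquad B=DY,\qquad\Phi=\Psi-\Psi\circ Y,\qquad W=B^{T}(\nabla\Psi)\circ Y .
\]
Then $\nabla\Psi=\nabla\Phi+W$, and $B=\Id-D\widetilde X_s$ for $s_-\le s\le s_+$. Moreover
\begin{equation}\label{bds}
\begin{gathered}
|B|\lesssim1,\qquad|\nabla B|\lesssim h_0^{-1},\qquad|\Phi|\le R\widetilde R\lesssim\delta Z,\\
|W|\lesssim\sqrt Z,\qquad|\dv W|\lesssim Z .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. Comparison of $J$ with $\int W\cdot j$.} We have
\begin{align*}
J&=\sin\theta\int_0^R\Im\langle X_sQ_su,\nabla Q_su\rangle\dss,\\
\int\nabla\Psi\cdot j&=\sin\theta\int_0^\infty\Im\langle Q_s(u\nabla\Psi),\nabla Q_su\rangle\dss .
\end{align*}
Since $N\ge3$ and $\delta_0$ is fixed, \eqref{field} implies
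\[
\|X_sQ_su-Q_s(u\nabla\Psi)\|\lesssim s+Z^{1/3}\|Q_su\|,\qquad\|Q_s(u\nabla\Psi)\|\lesssim R.
\]
We use the first bound for $s\le R$ and the second for $s>R$. As $\|\nabla Q_su\|\lesssim\min\{\sqrt K,1/s\}$, it follows from~\eqref{LP} that
\[
\Bigl|J-\int\nabla\Psi\cdot j\Bigr|\lesssim\sqrt K+\log R+Z^{1/3}\sqrt K+1 .
\]
The integral of the right-hand side over $I$ is $\lesssim Z^{5/6}\le\delta Z$. Next, by~\eqref{mass} and~\eqref{H}, $|\int_{I'}\int\nabla\Phi\cdot j|\lesssim\|\Phi\|_{L^\infty}\lesssim\delta Z$. Hence
\begin{equation}\label{JW}
\Bigl|\int_{I'}J\,dt\Bigr|\lesssim\delta Z+\int_{I(t_3)}|\langle u,W\cdot\nabla u\rangle|\,dt .
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} Write $u=\Pi_{s_-}u+v$, so that $\|v\|\lesssim s_-\sqrt K$. Integrating by parts and using~\eqref{bds}, we find
\[
|\langle u,W\cdot\nabla v\rangle|\lesssim(\sqrt{ZK}+Z)s_-\sqrt K\lesssim\delta(K+Z).
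\]
For the remaining part, $|\langle u,W\cdot\nabla\Pi_{s_-}u\rangle|\lesssim\sqrt Z\,\|B\nabla\Pi_{s_-}u\|$. The commutator $[B,Q_s]$ has norm $\lesssim s/h_0$ on $L^2$, and so
\begin{align*}
\|B\nabla\Pi_{s_-}u\|&\lesssim\|\nabla\Pi_{s_+}u\|+\int_{s_-}^{s_+}\Bigl(\|B\nabla Q_su\|+\frac s{h_0}\sqrt K\Bigr)\dss\\
&\lesssim\delta\sqrt Z+\bigl(\widetilde G\log(1/\delta)\bigr)^{1/2}+\delta\sqrt K .
\end{align*}
By~\eqref{gain}, the right-hand side of~\eqref{JW} is therefore $\lesssim Z\sqrt{\delta\log(1/\delta)}\lesssim\delta^{1/3}Z$. In view of~\eqref{avg}, this proves~\eqref{dbl}, and the proof of Theorem~\ref{T1} is complete.\qed

\appendix

\section{Proof of Lemma~\ref{geo}}\label{App}

The first step comes from the transport proof of the isoperimetric inequality (see~\cite[Chapter~6]{Vi}). Transport maps were used as multipliers for divergence-free tensors by Serre~\cite{Se}. The additional requirement here is the bound $D^2\Psi\le\Id$, which we obtain from a Moreau envelope and a fixed point argument. Set $\rho=(\sum_l\rho_l^k)^{1/k}$.

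\smallskip
\emph{Step 1.} Let $U\subset\R^k$ be open and bounded. By Brenier's theorem, there is a convex function $f$ whose gradient pushes Lebesgue measure on $U$ to Lebesgue measure on the centered ball of the same volume. By McCann's theorem, its Alexandrov Hessian satisfies $\det D^2f=1$ a.e. in $U$. (See~\cite[Theorems~2.12 and~4.8]{Vi}.) Replacing $f$ by the supremum of its tangent planes at the points of $U$ where it is differentiable, we may assume that $f$ is defined on $\R^k$ and that $|\nabla f|\le C_N|U|^{1/k}$. By the arithmetic-geometric mean inequality, $\Delta f\ge1$ in $U$ in the sense of distributions.

\smallskip
\emph{Step 2.} Let $\mathbf y=(y_l)$ be any family of points of $\R^N$, one for each ball. Let $V$ be a coordinate subspace of dimension $k$, with orthogonal projection $\pi_V$. We apply Step~1 to $U=\bigcup_l\pi_VB(y_l,3\rho_l)$ and mollify. This gives a smooth convex function on $V$, with gradient at most $C_N\rho$, whose Laplacian is at least $1$ on $\bigcup_l\pi_VB(y_l,2\rho_l)$. This set contains $\bigcup_l\pi_VB(y_l',\rho_l)$ for all $\mathbf y'$ near $\mathbf y$, and the required properties are preserved by convex combinations. A locally finite partition of unity in $\mathbf y$ thus yields smooth convex functions $f_{V,\mathbf y}$ on $V$ such that $\mathbf y\mapsto\nabla f_{V,\mathbf y}$ is continuous into $L^\infty$, and
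\[
|\nabla f_{V,\mathbf y}|\le C_N\rho,\qquad\Delta f_{V,\mathbf y}\ge1\quad\text{on }\bigcup_l\pi_VB(y_l,\rho_l).
\]
With $b=\binom Nk$, define
\[
f_{\mathbf y}=\frac{kb}\delta\sum_Vf_{V,\mathbf y}\circ\pi_V .
\]
This function is smooth and convex, and $|\nabla f_{\mathbf y}|\le R_0:=kb^2C_N\rho/\delta$.

At every point of $\bigcup_lB(y_l,\rho_l)$, the matrix $D^2f_{\mathbf y}$ has at least $N-k+1$ eigenvalues $\ge1/\delta$. Otherwise, there is a $k$-dimensional subspace $\Sigma$ on which its quadratic form is less than $1/\delta$. By the Cauchy-Binet formula, $|\det\pi_V|_\Sigma|\ge b^{-1/2}$ for some $V$. The singular values of $\pi_V|_\Sigma$ are at most $1$, hence they are all at least $b^{-1/2}$. Each unit vector of $V$ is then the projection of a vector of $\Sigma$ of length at most $b^{1/2}$. It follows that $D^2f_{V,\mathbf y}<\frac1k\Id$ at the projected point, which contradicts $\Delta f_{V,\mathbf y}\ge1$.

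\smallskip
\emph{Step 3.} The map $Y_{\mathbf y}=(\mathrm{id}+\nabla f_{\mathbf y})^{-1}$ is smooth and $1$-Lipschitz on $\R^N$. It depends continuously on $\mathbf y$, and $|Y_{\mathbf y}(x)-x|\le R_0$. By Brouwer's theorem, the map $\mathbf y\mapsto(Y_{\mathbf y}(x_l))_l$ has a fixed point in the product of the closed balls $\overline B(x_l,R_0)$. For this $\mathbf y$, write $f=f_{\mathbf y}$ and $Y=Y_{\mathbf y}$, and set
\[
\Psi(x)=\min_{z\in\R^N}\Bigl(f(z)+\frac12|x-z|^2\Bigr).
\]
Then
\[
\nabla\Psi(x)=x-Y(x),\qquad D^2\Psi(x)=\Id-\bigl(\Id+D^2f(Y(x))\bigr)^{-1}.
\]
Hence $|\nabla\Psi|\le R_0$ and $0\le D^2\Psi\le\Id$. If $x\in B(x_l,\rho_l)$, then $Y(x)\in B(y_l,\rho_l)$, because $Y(x_l)=y_l$ and $Y$ is $1$-Lipschitz. By Step~2, $D^2\Psi(x)$ then has at least $N-k+1$ eigenvalues $\ge1/(1+\delta)\ge1-\delta$. This proves the lemma.\qed

\end{document}
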